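\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\SMod}{SMod}
\DeclareMathOperator{\PMod}{PMod}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\cd}{cd}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\SI}{\mathcal{SI}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\p}[1]{\smallskip\noindent{\bf #1}}

\begin{document}

\title[Level curves and the hyperelliptic Torelli group]{Level curves and the cohomology of the hyperelliptic Torelli group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brendle, Childers, and Margalit showed that the hyperelliptic Torelli group of genus $g$ has cohomological dimension $g-1$, and that its homology in degree $g-1$ is infinitely generated when $g\geq 2$. We give a short proof of both results. The level curves of harmonic functions define an open cover of Teichm\"uller space, and the argument takes place on the nerve of this cover. No connectivity property of the nerve is needed, and neither are the theorems of Johnson and Mess.
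\end{abstract}

\maketitle

\section{Introduction}

Fix a closed oriented surface $S_g$ of genus $g$ and a hyperelliptic involution $s$ of $S_g$. Within the mapping class group $\Mod(S_g)$, the classes that centralize $[s]$ and induce the identity on $H_1(S_g;\Z)$ form the \emph{hyperelliptic Torelli group} $\SI(S_g)$. This paper gives simpler proofs of the two main theorems of Brendle--Childers--Margalit \cite{bcm} about this group.

\p{Cohomological dimension.} We write $\cd(\Gamma)$ for the least $d$ such that $H^n(\Gamma;A)$ vanishes for every $n>d$ and every $\Gamma$-module $A$.

\begin{maintheorem}\label{thm:cd}
If $g\geq 1$, then $\cd(\SI(S_g))=g-1$.
\end{maintheorem}

For $g \geq 2$, the corresponding dimensions for the Torelli group and the Johnson kernel are $3g-5$ and $2g-3$, by work of Bestvina--Bux--Margalit \cite{bbm}.

\p{Top-dimensional homology.} The second theorem concerns the last degree in which homology can occur.

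\begin{maintheorem}\label{thm:top}
If $g\geq 2$, then $H_{g-1}(\SI(S_g);\Z)$ is not finitely generated.
\end{maintheorem}

In particular $\SI(S_3)$ has no finite presentation. In genus two the theorem goes back to McCullough--Miller \cite{mm} and Mess \cite{mess}. In genus three, Spiridonov \cite{sp} has refined it by determining the relations among the abelian cycles of symmetric separating twists. Gaifullin \cite{ga} proved the analogue for the Johnson kernel.

\p{Earlier proofs.} The argument of \cite{bcm}, on whose complex \cite{sp} also relies, is adapted from \cite{bbm}. It uses a polyhedral complex of symmetric cycles, which has to be shown contractible. Cell stabilizers are controlled through Johnson's description of the kernel of his homomorphism, a theorem on multitwists in that kernel, and Ivanov's theorem on pure mapping classes. Main Theorem~\ref{thm:top} requires a second induction, which starts from Mess's theorem and uses a splitting theorem for curve stabilizers.

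\p{The present proof.} None of these results is used below. There are three changes.

First, contractibility is unnecessary. If a contractible free $\Gamma$-space maps equivariantly to a complex $\N$, then $K(\Gamma,1)$ is a retract of the Borel construction of $\N$, and this already bounds $\cd(\Gamma)$. We may therefore take $\N$ to be the nerve of an open cover of Teichm\"uller space. Level curves of harmonic functions give such a cover, and the maximum principle gives the one property of it that we need.

Second, we work with pure mapping classes of the sphere $S_g/\langle s\rangle$. There the facts about stabilizers take a few lines each.

Third, Main Theorem~\ref{thm:top} follows from symmetry, with no further induction. A finitely generated top homology group would be carried by a smallest subcomplex of $\N$. This subcomplex would be so symmetric that it could contain only vertices of one kind, and a product of winding numbers shows that those vertices do not suffice.

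Our outside inputs are the Birman--Hilden theorem and textbook facts about harmonic forms, mapping class groups of spheres, and group cohomology.

\p{Sources of the ideas.} The induction on genus and the inequality of Proposition~\ref{prop:stab} come from \cite{bcm}, as do the twists used for the lower bound. Lemma~\ref{lem:twist} is a known statement \cite{bcm}, in the line of Vautaw \cite{va} and \cite{bbm}, for which we give a direct proof. Hatcher \cite{ha} used regular level sets of circle-valued functions to prove that his cyclic cycle complex is contractible, and our nerve is a close relative of that complex. A different cover of Teichm\"uller space, defined by shortest cycles, appears in \cite{bbm}, as does the use of injectivity in the top degree. Equivariant maps to nerves are a standard tool in vanishing theorems; see L\"oh--Sauer \cite{ls}.

\section{The complex of level curves}\label{sec:complex}

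Let $g\geq 1$. The quotient $\Sigma=S_g/\langle s\rangle$ is a sphere with a set $B=\{b_0,\dots,b_{2g+1}\}$ of branch points. Let $G=\PMod(\Sigma,B)$ be the group of mapping classes fixing $B$ pointwise. Each homeomorphism of $(\Sigma,B)$ has two lifts to $S_g$. They differ by $s$, which acts on $H_1(S_g;\Z)$ as $-I$.

A \emph{curve} is a simple closed curve in $\Sigma-B$ with at least two branch points on each side, considered up to isotopy. A \emph{multicurve} $M$ is a nonempty set of distinct, pairwise disjoint curves. The pieces into which $M$ cuts $\Sigma$ are its \emph{regions}; there are $|M|+1$ of them. A region is \emph{empty} if it contains no branch point, in which case it has at least three boundary curves. Let $Z(M)$ be the number of empty regions.

Two disjoint curves that induce the same partition of $B$ cobound an annulus in $\Sigma-B$, and so are isotopic. Hence an element of $G$ that preserves a multicurve preserves each of its curves and each of its regions.

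A curve is \emph{even} if each side contains an even number of branch points, and a multicurve is even if all of its curves are. An even curve $c$ has two disjoint lifts to $S_g$. They determine a single homology class up to sign, which we denote by $\tilde c$. The preimage of an arc joining two branch points is a closed curve, and it meets each lift of $c$ as often as the arc meets $c$. It follows that $\tilde c$ is primitive, and that
\begin{equation}\label{eq:partition}
\text{the class $\pm\tilde c$ determines the partition of $B$ induced by $c$.}
\end{equation}
If $M$ is an even multicurve, then the multitwist $\prod_{c\in M}T_c^{n_c}$ lifts to the product of the corresponding twists about both lifts of each $c$. With a suitable sign convention for the intersection form, this lift acts on homology by
\begin{equation}\label{eq:twist}
a\longmapsto a+2\sum_{c\in M}n_c\langle a,\tilde c\rangle\,\tilde c.
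\end{equation}

Choose an embedded arc passing through $b_0,\dots,b_{2g+1}$ in order. For $1\leq j\leq 2g$, let $e_j$ be the curve surrounding the subarc from $b_{j-1}$ to $b_j$. These curves lift to the standard chain in $S_g$, so the classes $\tilde e_j$ form a basis of $H_1(S_g;\Z)$. Set $x=\tilde e_1$, and let $G_x\leq G$ consist of the elements whose lifts send $x$ to $\pm x$.

Let $\T$ be the Teichm\"uller space of $(\Sigma,B)$. It is a contractible manifold on which $G$ acts freely and properly discontinuously. The quotient $\T/G$ is the space of $(2g+2)$-tuples $(z_0,\dots,z_{2g+1})$ of distinct points of the Riemann sphere, modulo M\"obius transformations.

A point of $\T$ gives a complex structure on $S_g$ for which $s$ is holomorphic. Let $\omega$ be the harmonic $1$-form Poincar\'e dual to $x$. Integrating $\omega$ from the point over $b_0$ gives a surjective harmonic function $u\colon S_g\to\R/\Z$ with finitely many critical points. Uniqueness of harmonic representatives gives $s^*\omega=-\omega$, so $u\circ s=-u$. The distance from $u$ to $0$ in $\R/\Z$ therefore descends to a function
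\[ h\colon\Sigma\to[0,1/2]. \]
It takes only the values $0$ and $1/2$ on $B$, it is harmonic where $0<h<1/2$, and it is unchanged if $x$ is replaced by $-x$.

Let $t\in(0,1/2)$ be a regular value of $h$. The preimage of $h^{-1}(t)$ in $S_g$ is the disjoint union of $u^{-1}(t)$ and $u^{-1}(-t)$, which are exchanged by $s$. So each component of $h^{-1}(t)$ lifts, and has an even number of branch points on each side. This number is not zero. Otherwise the component would bound a disk that lifts to $S_g$, and $u$ would be constant on the lifted disk by the maximum principle. Thus the set of isotopy classes of components of $h^{-1}(t)$ is an even multicurve. We call it a \emph{level multicurve} of the given point of $\T$.

For each even multicurve $M$, put
\[ U_M=\{y\in\T : M\text{ is a level multicurve of }y\}. \]
These sets cover $\T$, and $fU_M=U_{fM}$ for $f\in G_x$. They are also open. Indeed, on the Riemann surface $w^2=\prod(z-z_j)$, the form $\omega$ is the real part of $P(z)\,dz/w$, where $P$ is a polynomial of degree less than $g$. The coefficients of $P$ solve a nonsingular real linear system whose entries are periods. So $h$ varies continuously with the $z_j$, as do its derivatives away from the branch points, and a regular level set persists up to isotopy.

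The \emph{complex of level curves} $\N$ is the nerve of this cover. Its vertices are the $M$ with $U_M\neq\emptyset$, and distinct vertices span a simplex when the corresponding open sets have a common point. The group $G_x$ acts on $\N$.

\begin{prop}\label{prop:map}
There is a continuous $G_x$-equivariant map $\nu\colon\T\to\N$.
\end{prop}

\begin{proof}
Choose a locally finite cover of the manifold $\T/G_x$ by evenly covered open sets $W_i$, small enough that some sheet $\widetilde W_i$ over $W_i$ lies in some $U_{M_i}$. Take a partition of unity subordinate to the $W_i$. Let $\varphi_i$ be the lift of its $i$th function to $\widetilde W_i$, extended by zero to $\T$. In barycentric coordinates, set
\[ \nu(y)=\sum_i\sum_{f\in G_x}\varphi_i(f^{-1}y)\cdot fM_i. \]
The sum is locally finite, and a vertex $M$ receives positive weight only if $y\in U_M$.
\end{proof}

\begin{prop}\label{prop:dim}
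The union of the vertices of a simplex $\sigma$ of $\N$ is an even multicurve $M_\sigma$, and $\dim(\sigma)\leq Z(M_\sigma)$.
\end{prop}

\begin{proof}
The vertices $M_0,\dots,M_k$ of $\sigma$ arise from regular values $t_0<\dots<t_k$ of a single function $h$. Let $C$ be the union of the level sets $h^{-1}(t_i)$. They are disjoint, so $M_\sigma$ is a multicurve.

For $1\leq i\leq k$, the compact surface $h^{-1}([t_{i-1},t_i])$ contains no branch point. By the maximum principle, each of its components has boundary on both levels. Since $M_{i-1}\neq M_i$, some component is not an annulus. This gives $k$ complementary components of $C$ that are empty and are not annuli. One obtains $M_\sigma$ from $C$ by collapsing the empty complementary annuli to circles, so these $k$ components become distinct empty regions of $M_\sigma$.
\end{proof}

An element of $G_x$ that preserves $\sigma$ fixes every curve of $M_\sigma$, and so fixes $\sigma$ pointwise.

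\section{The Birman--Hilden theorem}

For $g\geq 1$, let $\Gamma_g\leq G$ be the group of elements that have a lift acting trivially on $H_1(S_g;\Z)$. It is a normal subgroup of $G$ contained in $G_x$. We identify it with $\SI(S_g)$ by means of the following theorem \cite{bh1,bh2}; see also \cite[Section 9.4]{fm}.

\begin{theorem}[Birman--Hilden]
Let $g\geq 2$. Every element of the centralizer $\SMod(S_g)$ of $[s]$ is represented by a lift of a homeomorphism of $(\Sigma,B)$, and projection to $\Sigma$ induces an isomorphism $\SMod(S_g)/\langle[s]\rangle\cong\Mod(\Sigma,B)$.
\end{theorem}

\begin{cor}\label{cor:bh}
If $g\geq 2$, then $\SI(S_g)\cong\Gamma_g$.
\end{cor}

\begin{proof}
As $[s]\notin\SI(S_g)$, the theorem identifies $\SI(S_g)$ with the group of all $f\in\Mod(\Sigma,B)$ having a homologically trivial lift. By \eqref{eq:partition}, such an $f$ preserves every partition of $B$ into two even sets. Since $|B|\geq 6$, it preserves every two-element subset of $B$, and so it fixes $B$ pointwise.
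\end{proof}

The group $\SI(S_1)$ is trivial, because $\Mod(S_1)$ acts faithfully on homology. It therefore suffices to prove both main theorems for $\Gamma_g$.

\section{Cohomological dimension}

We use two standard properties of $\cd$ without further comment \cite[Chapter VIII, Proposition 2.4]{br}. It does not increase on passing to a subgroup, and the dimension of an extension is at most the sum of the dimensions of the kernel and the quotient.

We begin with the lower bound. For $1\leq i\leq g-1$, the cross-ratio
\[ \frac{(z_1-z_{2i+1})(z_0-z_{2i+2})}{(z_0-z_{2i+1})(z_1-z_{2i+2})} \]
maps $\T/G$ to $\mathbb{C}-\{0\}$. Its winding number is a homomorphism $\alpha_i\colon G\to\Z$. The Dehn twist about a curve $c$ corresponds to a loop that turns the points on one side of $c$ through a full circle. Put $\chi_j=1$ if $b_j$ is on that side, and $\chi_j=0$ otherwise. Then $z_j-z_k$ has winding number $\chi_j\chi_k$ along the loop, so up to a universal sign
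\begin{equation}\label{eq:wind}
\alpha_i(T_c)=(\chi_1-\chi_0)(\chi_{2i+1}-\chi_{2i+2}).
\end{equation}
Let $\alpha=\alpha_1\smile\dots\smile\alpha_{g-1}\in H^{g-1}(G;\Z)$.

\begin{prop}\label{prop:lower}
If $g\geq 2$, then $\alpha$ is nonzero on the image of $H_{g-1}(\Gamma_g;\Z)$. In particular, $\cd(\Gamma_g)\geq g-1$.
\end{prop}

\begin{proof}
For $1\leq j\leq g-1$, let $c_j$ surround the subarc from $b_1$ to $b_{2j+1}$. These curves are nested. The preimage of $c_j$ is a single separating curve, and the twist about it is a lift of $T_{c_j}^2$. So the $T_{c_j}^2$ are commuting elements of $\Gamma_g$, and they define a homomorphism $\Z^{g-1}\to\Gamma_g$. By \eqref{eq:wind} we have $\alpha_i(T_{c_j}^2)=\pm2\delta_{ij}$. Hence $\alpha$ takes the value $\pm2^{g-1}$ on the image of the fundamental class of $\Z^{g-1}$.
\end{proof}

\subsection{Stabilizers of even multicurves}

Let $S_{0,n}$ be a sphere with $n$ marked points. The group $\PMod(S_{0,3})$ is trivial. For $n\geq4$, the Birman exact sequence says that the forgetful map $\PMod(S_{0,n})\to\PMod(S_{0,n-1})$ has free kernel \cite[Section 4.2]{fm}. Iterating gives the following.

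\begin{fact}\label{fact:birman}
Let $3\leq m\leq n$, let $K\leq\PMod(S_{0,n})$, and let $K'$ be the image of $K$ in $\PMod(S_{0,m})$. Then $\cd(K)\leq\cd(K')+n-m$. In particular, $\cd(K)\leq n-3$.
\end{fact}

Let $M$ be an even multicurve. Suppose that a region $R$ has $k_R$ branch points and $p_R$ boundary curves. The number $k_R$ is even, and $k_R\leq 2g$. Collapsing each boundary curve of $R$ to a marked point gives a sphere with $k_R+p_R\geq3$ marked points. The resulting homomorphism
\begin{equation}\label{eq:cut}
\Stab_G(M)\longrightarrow\prod_R\PMod(S_{0,k_R+p_R})
\end{equation}
has kernel generated by the twists about the curves of $M$ \cite[Proposition 3.20]{fm}.

\begin{lemma}\label{lem:twist}
The homomorphism \eqref{eq:cut} is injective on $\Stab_{\Gamma_g}(M)$.
\end{lemma}

\begin{proof}
Suppose that $\prod_{c\in M}T_c^{n_c}$ lies in $\Gamma_g$. The map \eqref{eq:twist} is then $\pm I$. Being unipotent, it is $I$, so
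\begin{equation}\label{eq:form}
\sum_{c\in M}n_c\langle a,\tilde c\rangle\langle\tilde c,a'\rangle=0
\qquad\text{for all }a,a'\in H_1(S_g;\Z).
\end{equation}
Fix $c\in M$. We choose two arcs between branch points that meet each curve of $M$ at most once, and such that $c$ is the only curve of $M$ meeting both. Both arcs cross $c$, and on each side of $c$ they continue as follows. If the adjacent region contains a branch point, both arcs end there. If it is empty, they leave it through two different boundary curves other than $c$, and run to branch points beyond those curves.

Take $a$ and $a'$ to be the classes of the preimages of the two arcs. Then \eqref{eq:form} reads $\pm n_c=0$.
\end{proof}

\begin{prop}\label{prop:stab}
Suppose that $\cd(\Gamma_{g'})\leq g'-1$ whenever $1\leq g'<g$. Then every even multicurve $M$ satisfies
\[ \cd(\Stab_{\Gamma_g}(M))\leq g-1-Z(M). \]
\end{prop}

\begin{proof}
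Let $K_R$ be the image of $\Stab_{\Gamma_g}(M)$ in the factor of \eqref{eq:cut} indexed by $R$. We claim that
\[ \cd(K_R)\leq k_R/2+p_R-2, \]
and that the bound can be lowered by one when $R$ is empty. For $k_R=0$ and $k_R=2$, this is the last statement of Fact~\ref{fact:birman}.

Suppose that $k_R=2g'+2\geq4$. Let $\widetilde R$ be the preimage of $R$ in $S_g$. The boundary curves of $R$ are even, so collapsing the boundary components of $\widetilde R$ produces the double cover $S_{g'}$ of the sphere branched at the $k_R$ points. An element of $\Stab_{\Gamma_g}(M)$ has a lift that preserves $\widetilde R$ and acts trivially on $H_1(S_g;\Z)$. For $a\in H_1(\widetilde R;\Z)$, this lift changes $a$ by a class that vanishes in $S_g$, and that therefore has zero intersection with all of $H_1(\widetilde R;\Z)$. Now $H_1(\widetilde R;\Z)$ maps onto $H_1(S_{g'};\Z)$, where the intersection form is nondegenerate. So the lift acts trivially on $H_1(S_{g'};\Z)$.

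Thus forgetting the $p_R$ extra marked points sends $K_R$ into $\Gamma_{g'}$. Since $g'<g$, Fact~\ref{fact:birman} gives $\cd(K_R)\leq g'-1+p_R$, which is the claim.

We now sum over the $|M|+1$ regions, using $\sum k_R=2g+2$ and $\sum p_R=2|M|$. By Lemma~\ref{lem:twist},
\begin{align*}
\cd(\Stab_{\Gamma_g}(M))&\leq (g+1)+2|M|-2(|M|+1)-Z(M)\\
&=g-1-Z(M).\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Main Theorem~\ref{thm:cd}}

Write $\Gamma=\Gamma_g$ and $d=g-1$. We prove $\cd(\Gamma)\leq d$ by induction on $g$. The hypothesis of Proposition~\ref{prop:stab} is vacuous for $g=1$, so no separate base case is needed.

Propositions~\ref{prop:dim} and~\ref{prop:stab} show that every simplex $\sigma$ of $\N$ satisfies
\begin{equation}\label{eq:bound}
\cd(\Stab_\Gamma(\sigma))+\dim(\sigma)\leq d.
\end{equation}
For a $\Gamma$-invariant subcomplex $L\subseteq\N$, let $L_\Gamma=(\T\times L)/\Gamma$ be the Borel construction. Filter $\N_\Gamma$ by the skeleta of $\N$. In the associated spectral sequences \cite[Section VII.7]{br}, an orbit of $k$-simplices $\sigma$ contributes the (co)homology of $\Stab_\Gamma(\sigma)$ in degree $n-k$ to total degree $n$. By \eqref{eq:bound}, it contributes nothing when $n>d$. Hence, for every $\Gamma$-module $A$ and every invariant subcomplex $L$,
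\begin{equation}\label{eq:vanish}
H^n(\N_\Gamma;A)=0\quad\text{and}\quad H_n(\N_\Gamma,L_\Gamma;\Z)=0\qquad\text{for }n>d.
\end{equation}

The space $\T/\Gamma$ is a $K(\Gamma,1)$. By Proposition~\ref{prop:map}, the projection $\N_\Gamma\to\T/\Gamma$ has the section
\[ \bar\nu\colon\T/\Gamma\to\N_\Gamma,\qquad [y]\mapsto[y,\nu(y)]. \]
So $H^n(\Gamma;A)$ injects into $H^n(\N_\Gamma;A)$, and it vanishes for $n>d$. This completes the induction. Together with Proposition~\ref{prop:lower} and Corollary~\ref{cor:bh}, it proves Main Theorem~\ref{thm:cd}.\qed

\section{Infinite generation in the top degree}

Let $g\geq2$. We keep the notation $\Gamma=\Gamma_g$ and $d=g-1$, and we take homology with integer coefficients. Call a subcomplex of $\N$ \emph{cofinite} if it is $\Gamma$-invariant and has finitely many $\Gamma$-orbits of simplices. Call a curve \emph{special} if $b_0$ and $b_1$ are the only branch points on one of its sides.

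\begin{lemma}\label{lem:invariant}
A cofinite $G_x$-invariant subcomplex $L\subseteq\N$ consists only of vertices, each of which is a single special curve.
\end{lemma}

\begin{proof}
Consider the classes $\pm\tilde c$, where $c$ ranges over the curves occurring in vertices of $L$. There are finitely many of them, since $L$ is cofinite and $\Gamma$ fixes each class up to sign. They are permuted by $G_x$.

For $j\neq2$ we have $\langle x,\tilde e_j\rangle=0$, and so $T_{e_j}\in G_x$. By \eqref{eq:twist}, the orbit of $\pm\tilde c$ under $T_{e_j}$ can be finite only if $\langle\tilde c,\tilde e_j\rangle=0$. The $2g-1$ classes $\tilde e_j$ with $j\neq2$ span the hyperplane $x^\perp$ of $H_1(S_g;\Q)$. Therefore $\tilde c\in\Q x$, and $\tilde c=\pm x$ because both classes are primitive. By \eqref{eq:partition}, the curve $c$ is special. Distinct special curves cannot be disjoint, so $M_\sigma$ is a single curve for every simplex $\sigma$ of $L$.
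\end{proof}

\begin{lemma}\label{lem:special}
If $v$ is a special curve, then $\alpha$ restricts to zero on $\Stab_G(v)$.
\end{lemma}

\begin{proof}
Pure mapping class groups of spheres are generated by Dehn twists \cite[Chapter 4]{fm}. Applying \eqref{eq:cut} to $M=\{v\}$, we see that $\Stab_G(v)$ is generated by $T_v$ and by twists about curves disjoint from $v$. None of these curves separates $b_0$ from $b_1$. By \eqref{eq:wind}, the homomorphism $\alpha_1$ vanishes on $\Stab_G(v)$, and hence so does $\alpha$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{thm:top}]
Let $L\subseteq\N$ be a $\Gamma$-invariant subcomplex. By \eqref{eq:vanish}, the map $H_d(L_\Gamma)\to H_d(\N_\Gamma)$ is injective; denote its image by $H(L)$. For two such subcomplexes we have
\begin{equation}\label{eq:meet}
H(L)\cap H(L')=H(L\cap L').
\end{equation}
Indeed, classes from $L$ and $L'$ that agree in $H_d(\N_\Gamma)$ already agree in $H_d((L\cup L')_\Gamma)$, by injectivity. The Mayer--Vietoris sequence then shows that they come from $L\cap L'$.

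Since $\Gamma$ is normal in $G_x$, the group $G_x$ acts on $\T/\Gamma$ and on $\N_\Gamma$, with $fH(L)=H(fL)$. The section $\bar\nu$ is equivariant. Hence the subgroup
\[ V=\bar\nu_*H_d(\T/\Gamma)\subseteq H_d(\N_\Gamma) \]
is $G_x$-invariant.

Suppose that $H_d(\Gamma)$ is finitely generated. Cycles representing generators of $V$ project into a finite subcomplex of $\N/\Gamma$, so $V\subseteq H(L)$ for some cofinite $L$. Choose such an $L$ with as few orbits of simplices as possible. For $f\in G_x$ we also have $V=fV\subseteq H(fL)$, and so $V\subseteq H(L\cap fL)$ by \eqref{eq:meet}. Minimality forces $L\subseteq fL$ for every $f\in G_x$. Thus $L$ is $G_x$-invariant.

By Lemma~\ref{lem:invariant}, the space $L_\Gamma$ is a disjoint union of spaces $\T/\Stab_\Gamma(v)$ with $v$ special. The projection $\N_\Gamma\to\T/\Gamma$ carries $V$ onto $H_d(\Gamma)$. So $H_d(\Gamma)$ is generated by the images of the groups $H_d(\Stab_\Gamma(v))$ with $v$ special. By Lemma~\ref{lem:special}, the class $\alpha$ vanishes on all of $H_d(\Gamma)$. This contradicts Proposition~\ref{prop:lower}.
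\end{proof}

\end{document}
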